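\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{exm}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pstat}{\mathcal{P}^{\textnormal{stat.}}}
\newcommand{\Pexch}{\mathcal{P}^{\textnormal{exch.}}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\fr}{frac}

\begin{document}

\title{\bf Stationary Prediction Sets:\\ Conformal Prediction without Exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conformal prediction owes its finite-sample guarantee to exchangeability, which time series violate.
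We show that stationarity suffices for the same guarantee, without any mixing condition, and we characterize all (fuzzy) prediction sets that offer it.
Such sets can match, for every ergodic process, an oracle that knows the process.
Our main result is the exact price of dropping exchangeability: on i.i.d.\ data, the minimax excess size is asymptotically \emph{four} times that of conformal prediction.
A rank-based fuzzy prediction set attains this bound.
Non-fuzzy prediction sets cannot, and we also find their exact constant.
\end{abstract}

\section{Introduction}

\subsection{Prediction sets for time series}
Conformal prediction equips any forecaster with a guarantee that holds at every sample size \citep{vovk2005}.
From observations $Z^n = (Z_1, \dots, Z_n)$, it produces a set $C^{Z^n}$ for which
\begin{align}\label{eq:coverage}
    \Pr(Z_{n+1} \in C^{Z^n}) \geq 1 - \alpha,
\end{align}
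provided that the order of $Z_1, \dots, Z_{n+1}$ carries no information.

In a time series the order matters, and the natural assumption is \emph{stationarity}: the law of $(Z_t)_{t \in \mathbb{Z}}$ does not change when time is shifted.
Under this assumption alone, the coverage of conformal prediction can be arbitrarily close to zero.
The literature has mostly responded by weakening \eqref{eq:coverage}.
One either subtracts an error term that depends on the unknown strength of the dependence, or settles for coverage on average over a long run of predictions.

We keep \eqref{eq:coverage} as it stands, and require it for \emph{every} stationary process and every $n$.
We ask which prediction sets meet this requirement, and how small they can be.

\subsection{Stationarity is enough}
We work in the framework of \citet{koning2025}, in which a \emph{fuzzy} prediction set assigns a degree of exclusion to each point, and is identified with an e-value for the model.

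We find that validity under stationarity is a budget constraint.
If we slide a fuzzy prediction set along any sequence, then the total evidence it reports against the realized points may not exceed the length of the sequence (Theorem \ref{thm:characterization}).
Every online method that respects a budget can be turned into a valid prediction set, by starting it at a random point in the past.
This already gives a simple procedure whose coverage is exactly $1 - \alpha$ for every stationary process.

\subsection{Optimal fuzzy prediction sets for an unknown process}
The optimal prediction sets of \citet{koning2025} are tuned to the true distribution of the data, or to a guess of it.
We show that no guess is needed in the limit, even for dependent data.
For any concave utility, there is a single sequence of valid fuzzy prediction sets that, for every stationary ergodic process, attains the expected utility of an oracle (Theorem \ref{thm:universal}).
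This oracle knows the process, sees its infinite past, and only has to be valid for that one process.

\subsection{The price of stationarity}
The price of the stronger guarantee must therefore lie in the rate at which we approach the oracle.
Our main result, Theorem \ref{thm:price}, determines it exactly.
We make the comparison where conformal prediction is at its best: i.i.d.\ data, and a score that orders the points correctly but has an unknown distribution.
There, conformal prediction exceeds the size of the oracle set by about $c/n$, for an explicit constant $c$, and this is optimal.
Under stationarity, the minimax excess size is
\begin{align*}
    (4 + o(1))\, c / n.
\end{align*}
So, protection against all forms of stationary dependence costs a factor of four in the size of the calibration sample.

The factor comes from slow trends.
A stationary process can drift upward for an arbitrarily long time, so that a valid method must in effect extrapolate a line to the end of the sample.
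This has four times the variance of a sample mean.
The harder part is to show that nothing else a stationary process can do adds to the cost.
We prove this with an explicit rank-based construction, which is fuzzy only in a thin band around its boundary.
Some fuzziness is necessary: we find the minimax constant for non-fuzzy sets as well, and it is strictly larger.

\subsection{Related literature}
The optimality of conformal prediction under exchangeability is studied by \citet{koning2025} and \citet{tibshirani2026}.
For dependent data, approximate coverage is established by \citet{chernozhukov2018}, \citet{barber2023}, \citet{oliveira2024}, \citet{jiang2026} and \citet{zhai2026}, among others.
In particular, \citet{barber2025} bound the loss of coverage of split conformal prediction with a pretrained score by $\min_\tau \{\tau/(n+1) + 2\beta(\tau)\}$ for stationary $\beta$-mixing data, and give a matching lower bound for that method.
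Exact validity is available for Markov chains \citep{nettasinghe2023}, but for general time series it is regarded as unattainable; see for example \citet{halkiewicz2026}.

A second line of work starts with \citet{gibbs2021}, and controls the long-run frequency of errors on arbitrary sequences.
They also study marginal coverage, assuming that the state of their algorithm is already in equilibrium.
The efficiency of such online methods is studied by \citet{angelopoulos2024}, \citet{srinivas2025}, \citet{gui2026} and \citet{liu2026}.
This is the work closest to ours, as Theorem \ref{thm:characterization} links the two kinds of guarantee.
The difference is that we make a single prediction from $n$ observations, so that any record of past errors must be rebuilt from those same observations.

The arguments in Section \ref{sec:validity} are elementary and have classical roots.
Periodic measures are dense among stationary ones \citep{parthasarathy1961}, \citet{shen2015} relate the size of a test of stationarity to its rejection frequency along a path, and averaging an online method over its starting time is a form of online-to-batch conversion.
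Theorem \ref{thm:universal} adds finite-sample validity to the theory of universal forecasting \citep{algoet1992, morvai1997}, using the primal-dual method from online resource allocation \citep{immorlica2022, balseiro2023}.
To our knowledge, there are no earlier optimality results for prediction sets that satisfy \eqref{eq:coverage} for all stationary processes.

\section{Validity under stationarity}\label{sec:validity}

\subsection{Background: fuzzy prediction sets}
Let $\cZ$ be a measurable space.
We write $\Pstat$ for the collection of laws of $Z^{n+1} = (Z_1, \dots, Z_{n+1})$ under stationary processes $(Z_t)_{t \in \mathbb{Z}}$, and $\Pexch$ for the exchangeable laws.
Repeating an exchangeable tuple periodically gives a stationary process, so $\Pexch \subseteq \Pstat$.

Following \citet{koning2025}, a fuzzy prediction set on the \emph{evidence scale} is a measurable map $\cE : \cZ^{n+1} \to [0, \infty]$, where $\cE^{z^n}(z) = \cE(z^n, z)$ is the evidence against the point $z$.
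It is \emph{valid} for a model if its expectation is at most 1 under every law in the model, that is, if it is an e-value.

At a fixed level $\alpha \in (0, 1)$, we use the \emph{exclusion scale} instead.
A fuzzy prediction set is then a map $C : \cZ^{n+1} \to [0, 1]$, and it is valid if $C/\alpha$ is an e-value.
We call $C$ \emph{non-fuzzy} if it only takes the values 0 (inclusion) and 1 (exclusion), in which case validity is \eqref{eq:coverage}.
A fuzzy $C$ yields a randomized set that satisfies \eqref{eq:coverage}, by excluding the points at which $C^{Z^n}$ exceeds an independent uniform draw.

\subsection{From permutations to periodic sequences}
Validity under exchangeability can be checked by averaging over the permutations of a tuple.
Theorem \ref{thm:characterization} gives the analogue for stationarity.
For a sequence $(z_t)$, we write $\cE_t = \cE(z_{t-n}, \dots, z_t)$.

\begin{thm}\label{thm:characterization}
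    For a fuzzy prediction set $\cE$, the following are equivalent:
    \begin{enumerate}[(i)]
        \item $\cE$ is valid for $\Pstat$;
        \item $\sum_{t=1}^N \cE_t \leq N$, for every $N$ and every sequence with period $N$;
        \item $\sum_{t=n+1}^N \cE_t \leq N$, for every $N > n$ and all $z_1, \dots, z_N$.
    \end{enumerate}
\end{thm}
\begin{proof}
    A periodic sequence with a uniformly random shift is a stationary process, so (i) implies (ii).
    To obtain (iii) from (ii), extend $z_1, \dots, z_N$ periodically and drop $n$ non-negative terms.
    Under stationarity, (iii) gives $(N - n)\E[\cE] \leq N$, and (i) follows as $N \to \infty$.
\end{proof}

\begin{exm}[Conformal prediction is not valid]\label{exm:sawtooth}
    Let the nonconformity scores run through $1, 2, \dots, N$ periodically, with a uniformly random shift.
    With probability $1 - n/N$, the next score exceeds the $n$ before it.
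    If $\alpha \geq 1/(n+1)$, the coverage of conformal prediction is therefore at most $n/N$, for any $N > n$.
\end{exm}

\begin{rmk}[Reporting the whole space]\label{rmk:whole}
    A valid non-fuzzy prediction set must equal $\cZ$ for some histories.
    Otherwise, we could always pick the next point outside the set, and violate (iii).
    This is why we measure size with a finite measure.
\end{rmk}

\subsection{From budgets to prediction sets}
Consider an online method that is trained on $k$ observations, and then reports evidence $e_j(z_1, \dots, z_{k+j}) \geq 0$ against $z_{k+j}$ in steps $j = 1, \dots, m$, where $k + m \leq n + 1$.
To predict $Z_{n+1}$, we start the method so that its $j$th step falls on time $n + 1$, and we average over $j$.

\begin{prp}\label{prp:budget}
    If $\sum_{j=1}^m e_j(z_1, \dots, z_{k+j}) \leq m$ for every sequence, then
    \begin{align*}
        \cE(z^{n+1}) = \frac{1}{m} \sum_{j=1}^m e_j(z_{n+2-k-j}, \dots, z_{n+1})
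    \end{align*}
    is valid for $\Pstat$.
    If the sum always equals $m$, then $\E[\cE] = 1$ for every stationary process.
\end{prp}
\begin{proof}
    By stationarity, the $j$th term has the same expectation as $e_j(Z_1, \dots, Z_{k+j})$.
\end{proof}

\begin{exm}[Exact coverage]\label{exm:budget}
    Let $\alpha m$ be an integer, and let $p_j(z) \in (0, 1]$ be any nominal p-value for the candidate $z$ in step $j$.
    We exclude $z$ if $p_j(z) \leq a_j$, where
    \begin{align*}
        a_j = \frac{\alpha m - \textnormal{number of errors before step } j}{m - j + 1}.
    \end{align*}
    This spreads the remaining budget over the remaining steps, as in online knapsack problems \citep{lueker1998}.
    An error is impossible if $a_j = 0$ and certain if $a_j = 1$, so there are exactly $\alpha m$ errors on every sequence.
    Now draw $J$ uniformly from $\{1, \dots, m\}$, run the method on the last $k + J - 1$ observations, and report its next set.
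    By Proposition \ref{prp:budget}, this set has coverage exactly $1 - \alpha$ for every stationary process.

    If the realized p-values are i.i.d.\ uniform, then the errors form a uniformly random subset of the steps.
    The hypergeometric variance gives $\E[(a_J - \alpha)^2] = \frac{\alpha(1-\alpha)}{m-1} \sum_{i=2}^m \frac{1}{i}$, which is of order $\log(m)/m$.
    We remove the logarithm in Section \ref{sec:price}.
\end{exm}

\begin{exm}[A recurrence e-value]
    The conformal e-value divides a statistic $T(Z_{n+1}) \geq 0$ by its sample mean.
    Writing $T_i = T(Z_i)$, a counterpart that is valid for $\Pstat$ is
    \begin{align*}
        \cE = \frac{1}{K} \sum_{i=1}^{n+1} \big[ K \wedge (T_i + \dots + T_{n+1}) - K \wedge (T_i + \dots + T_n) \big], \quad K > 0.
    \end{align*}
    This is Proposition \ref{prp:budget} for the method that spends its budget in proportion to $T$ until it runs out.
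    If $T$ is an indicator and $K = 1$, then $\cE$ is $T_{n+1}$ times the (truncated) time since the last occurrence, and its validity is a form of the recurrence lemma of \citet{kac1947}.
\end{exm}

\section{Optimal fuzzy prediction sets for an unknown process}
Let $\mu$ be a probability measure on $\cZ$, which expresses the size of a set.
Let $U : [0, \infty] \to [-\infty, \infty]$ be a concave and non-decreasing utility function, finite on $(0, \infty)$, with $U(\infty) = \lim_{x \to \infty} U(x)$.
For a stationary process $P$, let $Q$ be the law under which the past $(\dots, Z_{n-1}, Z_n)$ follows $P$, and $Z_{n+1}$ is drawn independently from $\mu$.
As in \citet{koning2025}, we judge a fuzzy prediction set by
\begin{align*}
    \E^Q[U(\cE)] = \E^P\left[ \int U(\cE^{Z^n}(z))\, d\mu(z) \right].
\end{align*}

Our benchmark is the oracle value
\begin{align*}
    v(P) = \sup\left\{ \E^Q[U(T)] : T \geq 0,\ \E^P[T] \leq 1 \right\},
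\end{align*}
where $T$ ranges over the measurable functions of $(\dots, Z_n, Z_{n+1})$ for which the negative part of $U(T)$ is $Q$-integrable.
This value does not depend on $n$, and no valid fuzzy prediction set exceeds it.
In Theorem \ref{thm:universal}, we show that it can be reached without knowing anything about $P$.
All remaining proofs are in Appendix \ref{sec:proofs}.

\begin{thm}\label{thm:universal}
    Suppose the $\sigma$-algebra on $\cZ$ is countably generated.
    There exist fuzzy prediction sets $\cE_n : \cZ^{n+1} \to (0, \infty)$, depending only on $U$ and $\mu$, such that every $\cE_n$ is valid for $\Pstat$, and
    \begin{align*}
        \E^Q[U(\cE_n)] \to v(P), \quad \textnormal{for every stationary ergodic } P.
    \end{align*}
\end{thm}

\begin{exm}[Smallest prediction sets]
    For the Neyman--Pearson utility $U(x) = x \wedge 1/\alpha$, put $C_n = (\alpha \cE_n) \wedge 1$.
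    The corresponding randomized set satisfies \eqref{eq:coverage} for every stationary process.
    For every ergodic $P$, its expected $\mu$-size tends to $1 - \alpha v(P)$.
    This is the smallest expected size of any (randomized) set that is based on the infinite past and has coverage $1 - \alpha$ under $P$.
\end{exm}

\section{The price of stationarity}\label{sec:price}
We now turn to the task that conformal prediction is designed for: calibrating a given score.
We observe real-valued scores $S^n = (S_1, \dots, S_n)$, where large values are nonconforming, and we look for a prediction set $C : \mathbb{R}^{n+1} \to [0, 1]$ for $S_{n+1}$.

\begin{rmk}[Forecasters and covariates]
    If the data are stationary, then so are scores of the form $S_t = s(Z_{t-k}, \dots, Z_t)$.
    This includes the residuals of any forecaster that is refitted on a rolling window, with or without covariates.
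    The prediction set for the outcome is found by evaluating $C^{S^n}$ at the score of each candidate outcome.
\end{rmk}

\subsection{Excess size}
We measure efficiency on i.i.d.\ data.
Suppose that the observations have a positive density $f$ with respect to $\mu$, and that the score is a strictly decreasing function of $f$ with a continuous distribution function $F$.
This is the setting in which \citet{koning2025} show that conformal prediction is optimal.
The $\mu$-size of a set of scores is then given by the measure
\begin{align*}
    d\mu_F(s) = h(1 - F(s))\, dF(s),
\end{align*}
where $h(u)$ is the upper $u$-quantile of $1/f(Z)$.
Transforming the score monotonically changes $F$, but not $h$.

We therefore fix a non-increasing probability density $h$ on $(0, 1)$, which we assume to be differentiable at $\alpha$ with $h'(\alpha) < 0$, and we treat $F$ as unknown.
An oracle that knows $F$ excludes the scores with $1 - F(s) \leq \alpha$, and obtains size $\int_\alpha^1 h(u)\, du$.
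The \emph{excess size} of $C$ is
\begin{align*}
    R(C, F) = \E\left[ \int (1 - C^{S^n}(s))\, d\mu_F(s) \right] - \int_\alpha^1 h(u)\, du,
\end{align*}
where $S_1, \dots, S_n$ are i.i.d.\ from $F$.

\subsection{The exact price}
Let $\fr(x) = x - \lfloor x \rfloor$, and define
\begin{align*}
    c = \tfrac{1}{2} \alpha (1 - \alpha) |h'(\alpha)|, \qquad \kappa = \limsup_{N \to \infty} \fr(\alpha N).
\end{align*}
Here, $\kappa = 1 - 1/q$ if $\alpha$ is a reduced fraction with denominator $q$, and $\kappa = 1$ if $\alpha$ is irrational.
Theorem \ref{thm:price} is our main result.

\begin{thm}\label{thm:price}
    With the supremum over all continuous distribution functions $F$,
    \begin{align*}
        \lim_{n \to \infty} n \inf_C \sup_F R(C, F) =
        \begin{cases}
            c, & \textnormal{over fuzzy } C \textnormal{ valid for } \Pexch, \\
            4c, & \textnormal{over fuzzy } C \textnormal{ valid for } \Pstat, \\
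            4c + \kappa h(\alpha), & \textnormal{over non-fuzzy } C \textnormal{ valid for } \Pstat.
        \end{cases}
    \end{align*}
    Each limit is attained by prediction sets that use only the ranks of the scores, and do not depend on $h$.
\end{thm}

The lower bounds apply to all prediction sets, whether or not they are based on ranks or thresholds.
They rest on a gentle version of Example \ref{exm:sawtooth}.
We add a linear trend to i.i.d.\ scores, which rises by order $n^{-1/2}$ over the sample.
Such a trend cannot be reliably detected, but it lowers the coverage of conformal prediction by order $n^{-1/2}$.
By Theorem \ref{thm:characterization}, a valid method may not undercover throughout a long trend.
Inflating the set would cost order $n^{-1/2}$ in size, so an efficient method has to estimate the trend.

\subsection{An optimal fuzzy prediction set}\label{sec:construction}
The construction uses integers $\ell \geq 2$ and $m \geq K \geq 1$, and a bandwidth $\eta > 0$.
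We put $d = \lceil (2m + K + 2)/\alpha \rceil$, and require $\ell + m + d \leq n$.
We define a degree of exclusion $C_t(s)$ at every time $t$ of a two-sided sequence $(S_t)$, in three steps.

\emph{Extrapolating.}
The least-squares weights for extending a line from $\ell$ points to the next, and their tail sums, are
\begin{align*}
    w_j = \frac{2(2\ell + 1) - 6j}{\ell(\ell - 1)}, \qquad W_j = \sum_{i=j}^{\ell} w_i, \qquad j = 1, \dots, \ell.
\end{align*}
Direct summation gives
\begin{align}\label{eq:weights}
    W_1 = 1, \qquad \sum_j W_j = \sum_j j w_j = 0, \qquad \sum_j w_j^2 = \frac{2(2\ell+1)}{\ell(\ell-1)} \sim \frac{4}{\ell}.
\end{align}
Let $p_t(s) = \frac{1}{\ell} \sum_{j=1}^{\ell} \I\{S_{t-j} \geq s\}$ be the empirical p-value.
We flag the most extreme scores in the window by $\widehat{\xi}_{t,j} = \I\{p_t(S_{t-j}) \leq \alpha\} - \alpha$, and set
\begin{align*}
    a_t = \alpha - \sum_{j=1}^{\ell} w_j \widehat{\xi}_{t,j}, \qquad V_t = \sum_{j=1}^{\ell} W_j \widehat{\xi}_{t,j}.
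\end{align*}
The level $a_t$ is low if the extreme scores are recent.
Our provisional prediction set is
\begin{align*}
    b_t(s) = \tfrac{1}{2} \I\{p_t(s) < a_t - \eta\} + \tfrac{1}{2} \I\{p_t(s) \leq a_t + \eta\}.
\end{align*}
It equals $1/2$ on a thin band.
We call $t$ a \emph{hit} if $S_t$ falls in this band.

\emph{Settling.}
On well-behaved data, $V_t$ tracks the running surplus of errors of $b_t$.
The part that it misses is
\begin{align}\label{eq:debt}
    D_t = b_t(S_t) - \alpha - (V_{t+1} - V_t).
\end{align}
We treat $D_t$ as a debt, and repay it in equal parts at the next $K$ hits.
We call time $t$ \emph{calm} if
\begin{enumerate}[(a)]
    \item there are at least $K$ hits among $t - m, \dots, t - 1$;
    \item $|D_{t-j} + \dots + D_{t-1}| \leq K/2$, for $j = 1, \dots, m$;
    \item $|V_t| \leq m$.
\end{enumerate}
At a calm time $t$, let $\tau_{t,i}$ be the $i$th most recent hit before $t$, and let
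\begin{align*}
    \pi_{t,i} = \frac{1}{K} \sum_{r = \tau_{t,i}}^{t-1} D_r \in [-1/2, 1/2], \qquad i = 1, \dots, K.
\end{align*}
The repayment that is due if $t$ is a hit equals $\pi_{t,K}$.

\emph{Pausing.}
We call $t$ \emph{active} if $t - d + 1, \dots, t$ are all calm, and define
\begin{align}\label{eq:rule}
    C_t(s) =
    \begin{cases}
        b_t(s) - \pi_{t,K}\, \I\{b_t(s) = 1/2\}, & \textnormal{if } t \textnormal{ is active}, \\
        0, & \textnormal{otherwise}.
    \end{cases}
\end{align}
That is, whenever the accounts get out of hand, we report the whole space for long enough to clear any debt.

The function $C_t$ takes values in $[0, 1]$, is non-decreasing in $s$, and depends only on $S_{t-n}, \dots, S_{t-1}$.
Hence, $C^{S^n} = C_{n+1}$ is a fuzzy prediction set.
To describe its behavior, we write $\xi_t = \I\{1 - F(S_t) \leq \alpha\} - \alpha$ for the centered errors of the oracle.
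The mixing coefficient $\beta(k)$ is the total variation distance between the joint law of $(S_t)_{t \leq 0}$ and $(S_t)_{t \geq k}$, and the product of their laws.
We call a sequence \emph{negligible} if it is $O(n^{-k})$ for every $k$.

\begin{thm}\label{thm:construction}
    \begin{enumerate}[(i)]
        \item For every choice of the parameters, every sequence $(S_t)$, and every finite interval of times $I$,
        \begin{align*}
            \sum_{t \in I} C_t(S_t) \leq \alpha |I| + 2m + K + 2.
        \end{align*}
        In particular, $C$ is valid for $\Pstat$.
        \item For large $n$, take $m = \lfloor n^{0.8} \rfloor$, $K = \lfloor n^{0.28} \rfloor$, $\eta = n^{-0.52}$ and $\ell = n - m - d$.
        Suppose $(S_t)$ is stationary, its marginal $F$ is continuous, and $\beta(k)$ decays geometrically.
        Then $\alpha - \E[C^{S^n}(S_{n+1})]$ and the probability of a pause are negligible, and
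        \begin{align*}
            n\, \E\left[ \left( \int C^{S^n}(s)\, dF(s) - \alpha \right)^2 \right] \to 4 \sum_{k \in \mathbb{Z}} \mathrm{Cov}(\xi_0, \xi_k).
        \end{align*}
    \end{enumerate}
\end{thm}

Mixing is used here only for efficiency.
The sum of covariances is the asymptotic variance of the empirical quantile on the probability scale, so the same factor of four appears for dependent scores.

\begin{rmk}[Trends and unit roots]
    As $C_t(S_t)$ depends only on ranks, it is a stationary sequence whenever the increments of $(S_t)$ are.
    By part (i), the prediction set is then still valid.
    This covers scores that follow a random walk, or a stationary process plus a linear trend.
\end{rmk}

\begin{rmk}[Scope]
    As in conformal prediction, the guarantee is marginal, and does not hold conditionally on the past.
    The exponents in part (ii) are chosen for the proof, and require very large samples to take effect.
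    Example \ref{exm:budget} has no such tuning, and is the more natural choice in moderate samples.
\end{rmk}

In Proposition \ref{prp:known}, we show that the factor of four arises only because $F$ is unknown.
If we optimize for one specified distribution, then we match conformal prediction to first order.

\begin{prp}\label{prp:known}
    Fix a continuous $F$.
    Replace $p_t(s)$ by $1 - F(s)$ and $w_j$ by $1/\ell$ in the construction, with the parameters of Theorem \ref{thm:construction}(ii).
    The resulting $C$ is valid for $\Pstat$, and $n R(C, F) \to c$.
\end{prp}

\subsection{An optimal non-fuzzy prediction set}\label{sec:nonfuzzy}
A non-fuzzy prediction set makes a whole number of errors.
By Theorem \ref{thm:characterization}, it must therefore waste $\fr(\alpha N)$ of its budget on every cycle of length $N$.
Under exchangeability only $N = n + 1$ matters, and a good choice of $n$ can avoid the waste.
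Under stationarity every $N > n$ matters, which explains the constant $\kappa$.

To attain this constant, we round \eqref{eq:rule} using a clock that is read from the data.
Let $M_t$ be the time of the largest score among $S_{t-\ell}, \dots, S_{t-1}$, taking the latest in case of ties.
This device is borrowed from document fingerprinting \citep{schleimer2003}.
We add
\begin{align*}
    \rho_t = \fr(\alpha (M_{t+1} - M_t))
\end{align*}
to the debt \eqref{eq:debt}, and otherwise define $C_t$ as before.
At an active time, we report
\begin{align}\label{eq:rounded}
    C_t'(s) = \lfloor C_t(s) + f_t \rfloor, \qquad f_t = \fr\left( V_t + \sum_{i=1}^K \pi_{t,i} + \alpha (t - M_t) \right),
\end{align}
and at other times we report $C_t' \equiv 0$.
This is a classical, non-randomized prediction set, which includes all scores up to a threshold.
It attains the third limit in Theorem \ref{thm:price}.

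\appendix
\section{Omitted proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:universal}}
\begin{proof}
\emph{Step 1: a countable family.}
The $\sigma$-algebra of $(\dots, Z_n, Z_{n+1})$ is generated by a countable algebra of events that each involve finitely many coordinates.
Let $T_1 \equiv 1, T_2, \dots$ list the simple functions on this algebra with positive rational values.
We claim that, for every stationary $P$,
\begin{align}\label{eq:countable}
    v(P) = \sup\{ \E^Q[U(T_i)] : \E^P[T_i] < 1 \}.
\end{align}
Take any $T$ in the definition of $v(P)$.
By monotone convergence, we may assume $T \leq H$ for an integer $H$.
For rational $\varepsilon \in (0, 1/2)$, let $T' = (1 - 2\varepsilon) T + \varepsilon$.
Then $\E^P[T'] \leq 1 - \varepsilon$, and $U(T') \geq (1 - 2\varepsilon) U(T) + 2\varepsilon U(1/2)$ by concavity.
Moreover, $T'$ is a limit in $L^1(P + Q)$ of functions $T_i$ with values in $[\varepsilon, H + 1]$, where $U$ is Lipschitz.
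Letting $\varepsilon \to 0$ proves \eqref{eq:countable}.

\emph{Step 2: an online method.}
We may take $\cE_n \equiv 1$ for small $n$.
Write $M = \log n$.
Let $k_n \leq M$ be the largest integer with the following property: $T_1, \dots, T_{k_n}$ look back at most $M$ steps, and take values in some $[1/H, H]$, where $H \leq M$, and $U$ is bounded by $M$ and $M$-Lipschitz on $[1/(2H), H]$.
Then $k_n \to \infty$.

After $\lfloor M \rfloor$ initial observations, the method runs for $r$ blocks of $r = \lfloor \sqrt{n/2} \rfloor$ steps.
In step $j$, let $x_{j,i}$ be the realized value of $T_i$, and let $y_{j,i}$ be the $\mu$-integral of $U(T_i)$ over the current observation, given the realized past.
Block $b$ has a price $\lambda_b \in [0, M^4]$, with $\lambda_1 = 0$.
Within this block, we choose probability weights $\omega_{j,i}$ on $i \leq k_n$ by exponential weighting, started afresh, with rewards $y_{j,i} - \lambda_b (x_{j,i} - 1)$.
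The weights in step $j$ depend only on earlier steps.
Put $x_j = \sum_i \omega_{j,i} x_{j,i}$ and $y_j = \sum_i \omega_{j,i} y_{j,i}$, and denote block averages by bars.
We let $\lambda_{b+1}$ be the projection of $\lambda_b + r^{-1/2} (\bar{x}_b - 1)$ on $[0, M^4]$.

For $k$ experts and rewards in an interval of length $\Gamma$, exponential weighting has regret at most $\Gamma \sqrt{r \log(k)/2}$ over $r$ steps, on every sequence \citep[Theorem 2.2]{cesa2006}.
Here, $\Gamma \leq 4M^5$.
So, with $\varepsilon_n = M^8/\sqrt{r} \to 0$ and $n$ large,
\begin{align}\label{eq:primal}
    \bar{y}_b - \lambda_b (\bar{x}_b - 1) \geq \bar{y}_{b,i} - \lambda_b (\bar{x}_{b,i} - 1) - \varepsilon_n, \quad \textnormal{for all } b \textnormal{ and } i \leq k_n.
\end{align}
Summing $(\lambda_{b+1} - \lambda)^2 \leq (\lambda_b - \lambda)^2 + 2 r^{-1/2} (\lambda_b - \lambda)(\bar{x}_b - 1) + M^2/r$ over $b$ gives
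\begin{align}\label{eq:dual}
    \frac{1}{r} \sum_b (\lambda - \lambda_b)(\bar{x}_b - 1) \leq \varepsilon_n, \quad \textnormal{for all } \lambda \in [0, M^4].
\end{align}

\emph{Step 3: validity.}
Taking $i = 1$ in \eqref{eq:primal} yields $\lambda_b (\bar{x}_b - 1) \leq 2M + \varepsilon_n$.
Taking $\lambda = M^4$ in \eqref{eq:dual} then gives $\sum_j x_j \leq (1 + \delta) r^2$ on every sequence, where $\delta = 3 M^{-3}$.
Hence, Proposition \ref{prp:budget} applies to $e_j = \sum_i \omega_{j,i} T_i / (1 + \delta)$, and defines a valid $\cE_n$.

\emph{Step 4: utility.}
By concavity and the Lipschitz bound, $\int U(e_j)\, d\mu \geq y_j - M^2 \delta$.
Concavity and stationarity therefore give
\begin{align*}
    \E^Q[U(\cE_n)] \geq \frac{1}{r} \sum_b \E^P[\bar{y}_b] - 3/M.
\end{align*}
Fix $i$ with $\E^P[T_i] < 1$, and take $n$ so large that $i \leq k_n$.
We apply \eqref{eq:primal} with $T_i$ in the blocks where $\bar{x}_{b,i} \leq 1$, and with $T_1$ in the others.
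Together with \eqref{eq:dual} for $\lambda = 0$, this yields
\begin{align*}
    \frac{1}{r} \sum_b \bar{y}_b \geq \frac{1}{r} \sum_b \Big( \bar{y}_{b,i}\, \I\{\bar{x}_{b,i} \leq 1\} + U(1)\, \I\{\bar{x}_{b,i} > 1\} \Big) - 2\varepsilon_n.
\end{align*}
The probability that $\bar{x}_{b,i} > 1$ does not depend on $b$, and tends to zero by the ergodic theorem.
Since $U(T_i)$ is bounded, the expectation of the right-hand side tends to $\E^Q[U(T_i)]$.
By \eqref{eq:countable}, $\liminf_n \E^Q[U(\cE_n)] \geq v(P)$.
The reverse inequality holds for each $n$, as $\cE_n$ is valid.
\end{proof}

\subsection{Proof of Theorem \ref{thm:construction}}
\begin{proof}[Proof of part (i)]
Define $\Phi_t = V_t + \sum_{i=1}^K \pi_{t,i}$ at calm times, and $\Phi_t = 0$ otherwise.
Then $|\Phi_t| \leq m + K/2$.

Suppose that $t$ and $t + 1$ are calm.
If $t$ is not a hit, then $\pi_{t+1,i} = \pi_{t,i} + D_t/K$ for all $i$.
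If $t$ is a hit, then $\pi_{t+1,1} = D_t/K$, and $\pi_{t+1,i} = \pi_{t,i-1} + D_t/K$ for $i \geq 2$.
So, $\sum_i \pi_{t,i}$ increases by $D_t - \pi_{t,K} \I\{t \textnormal{ is a hit}\}$.
By \eqref{eq:debt} and \eqref{eq:rule},
\begin{align}\label{eq:telescope}
    C_t(S_t) - \alpha = \Phi_{t+1} - \Phi_t, \quad \textnormal{if } t \textnormal{ is active and } t + 1 \textnormal{ is calm}.
\end{align}

On a run of consecutive active times, \eqref{eq:telescope} applies to all terms but the last, so that the sum of $C_t(S_t) - \alpha$ is at most $2m + K + 1$.
The first time after a maximal run is not calm.
Two maximal runs are therefore separated by at least $d$ inactive times, which together contribute at most $-\alpha d \leq -(2m + K + 2)$.
This proves the bound.
For a stationary process, we take expectations, divide by $|I|$, and let $|I| \to \infty$.
\end{proof}

For part (ii), we pass to the uniform variables $X_t = 1 - F(S_t)$.
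The map $s \mapsto 1 - F(s)$ is strictly decreasing outside an $F$-null set.
We may therefore index candidates by $u = 1 - F(s)$, and write $p_t(u) = \frac{1}{\ell} \sum_j \I\{X_{t-j} \leq u\}$.
Let $\cR$ be the event that
\begin{align}\label{eq:regular}
    \left| \sum_{t \in I} (\I\{X_t \in J\} - |J|) \right| \leq \log^3(n) \left(1 + \sqrt{|I|\, |J|}\right),
\end{align}
for all intervals of times $I \subseteq \{1, \dots, n+1\}$ and all intervals $J \subseteq [0, 1]$, where $|J|$ denotes length.

\begin{lem}\label{lem:regular}
    Under the conditions of Theorem \ref{thm:construction}(ii), the probability that $\cR$ fails is negligible.
\end{lem}
\begin{proof}
Let $q = \lceil \log^{3/2} n \rceil$ and $x = \log^{5/4} n$.
Split the times into $q$ residue classes modulo $q$.
By repeated use of the definition of $\beta$, the variables in one class are within $n \beta(q)$ of being i.i.d., in total variation.
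For i.i.d.\ variables and fixed $I$ and $J$, Bernstein's inequality bounds the contribution of one class to \eqref{eq:regular} by $\sqrt{2x |I| |J|} + x$, except with probability $2e^{-x}$.
We take a union bound over the classes, over $I$, and over the $J$ whose endpoints are multiples of $1/n$.
The total failure probability is $O(q n \beta(q) + q n^4 e^{-x})$, which is negligible.
Any other $J$ lies between two such intervals (the inner one possibly empty), whose lengths are within $2/n$ of $|J|$.
The left-hand side of \eqref{eq:regular} is then at most $q (\sqrt{2x(|I||J| + 4)} + x) + 4$, which suffices for large $n$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Steps 1 to 3 are deterministic, and take place on $\cR$.
We write $\tO(n^{a})$ for a quantity that is bounded by $n^a$ times a fixed power of $\log n$, uniformly over $\cR$ and over the times involved.
Note that $\ell \sim n$.
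For $\ell + 1 \leq t \leq n + 2$, let
\begin{align*}
    \bar{\xi}_t = \frac{1}{\ell} \sum_{j=1}^{\ell} \xi_{t-j}, \qquad L_t = \sum_{j=1}^{\ell} w_j \xi_{t-j}, \qquad V_t^\circ = \sum_{j=1}^{\ell} W_j \xi_{t-j}.
\end{align*}
As $W_1 = 1$ and $W_j - W_{j+1} = w_j$, with $W_{\ell+1} = 0$,
\begin{align}\label{eq:ideal}
    V_{t+1}^\circ - V_t^\circ = \xi_t - L_t.
\end{align}

\emph{Step 1: linearization.}
This step follows \citet{bahadur1966}.
For weights $y_1, \dots, y_\ell$, put $\|y\| = |y_\ell| + \sum_{j < \ell} |y_{j+1} - y_j|$.
This norm is $O(1/n)$ for the weights $1/\ell$ and $w_j$, and $O(1)$ for $W_j$.
Summation by parts and \eqref{eq:regular} give
\begin{align}\label{eq:abel}
    \left| \sum_j y_j (\I\{X_{t-j} \in J\} - |J|) \right| \leq \|y\| \log^3(n) \left(1 + \sqrt{n |J|}\right).
\end{align}
Hence, $\bar{\xi}_t$, $L_t$ and $\sup_u |p_t(u) - u|$ are $\tO(n^{-1/2})$, and $V_t^\circ = \tO(n^{1/2})$.
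If $u = \alpha + \tO(n^{-1/2})$, then \eqref{eq:abel} for the interval between $\alpha$ and $u$ gives
\begin{align}\label{eq:local}
    \sum_j y_j \I\{X_{t-j} \leq u\} = u \sum_j y_j + \sum_j y_j \xi_{t-j} + \|y\|\, \tO(n^{1/4}),
\end{align}
and the same holds with a strict inequality in the indicator.

Let $\widehat{u}_t = \min\{u : p_t(u) > \alpha\}$, so that $\widehat{\xi}_{t,j} = \I\{X_{t-j} < \widehat{u}_t\} - \alpha$ and $\widehat{u}_t = \alpha + \tO(n^{-1/2})$.
Since $p_t(\widehat{u}_t-) \leq \alpha < p_t(\widehat{u}_t)$, equal weights in \eqref{eq:local} yield $\widehat{u}_t = \alpha - \bar{\xi}_t + \tO(n^{-3/4})$.
Next, we use \eqref{eq:local} at $\widehat{u}_t$ with the weights $w_j$ and $W_j$.
These sum to 1 and 0 by \eqref{eq:weights}, so
\begin{align}\label{eq:linear}
    a_t = \alpha + \bar{\xi}_t - L_t + \tO(n^{-3/4}), \qquad V_t = V_t^\circ + \tO(n^{1/4}).
\end{align}
It follows that
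\begin{align}\label{eq:threshold}
    p_t(u) - a_t = u - (\alpha - L_t) + \tO(n^{-3/4}), \quad \textnormal{for } u = \alpha + \tO(n^{-1/2}).
\end{align}

\emph{Step 2: $L_t$ moves slowly.}
For $1 \leq k \leq m$,
\begin{align*}
    L_{t+k} - L_t = \sum_{j=1}^{k} w_j \xi_{t+k-j} - \sum_{j=\ell-k+1}^{\ell} w_j \xi_{t-j} - \frac{6k}{\ell(\ell-1)} \sum_{j=1}^{\ell-k} \xi_{t-j}.
\end{align*}
By \eqref{eq:regular} on intervals of at most $m$ times and summation by parts, the first two terms are $\tO(n^{-0.6})$.
The third is $\tO(n^{-0.7})$.
So, $L_{t+k} - L_t = \tO(n^{-0.6})$.

\emph{Step 3: all relevant times are calm.}
Let $I = \{t_0, \dots, t_1\} \subseteq \{\ell + 1, \dots, n + 1\}$ with $|I| \leq m$.
Write $\chi_t^- = \I\{p_t(X_t) < a_t - \eta\}$ and $\chi_t^+ = \I\{p_t(X_t) \leq a_t + \eta\}$, and put $u^{\pm} = \alpha - L_{t_0} \pm \eta$.
By \eqref{eq:threshold}, Step 2, and the monotonicity of $p_t$, there is a $\delta = \tO(n^{-0.6})$ such that
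\begin{align*}
    \I\{X_t \leq u^{\pm} - \delta\} \leq \chi_t^{\pm} \leq \I\{X_t \leq u^{\pm} + \delta\}, \quad t \in I.
\end{align*}
For each of these four thresholds $u$, \eqref{eq:regular} gives $\sum_{t \in I} \I\{X_t \leq u\} = |I| u + \sum_{t \in I} \xi_t + \tO(n^{0.15})$.
As $m\delta = \tO(n^{0.2})$, another use of Step 2 shows that
\begin{align}\label{eq:counts}
    \sum_{t \in I} \chi_t^{\pm} = |I| (\alpha \pm \eta) + \sum_{t \in I} (\xi_t - L_t) + \tO(n^{0.2}).
\end{align}

The difference of the two versions of \eqref{eq:counts} is the number of hits in $I$.
For $|I| = m$ it equals $2 \eta m + \tO(n^{0.2}) \sim 2 n^{0.28}$, which exceeds $K$ for large $n$.
Their average is $\sum_{t \in I} b_t(S_t)$.
By \eqref{eq:ideal} and \eqref{eq:linear},
\begin{align*}
    \sum_{t \in I} D_t = (V_{t_1+1}^\circ - V_{t_0}^\circ) - (V_{t_1+1} - V_{t_0}) + \tO(n^{0.2}) = \tO(n^{1/4}) = o(K).
\end{align*}
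Finally, $V_t = \tO(n^{1/2}) = o(m)$.
For large $n$, all times from $\ell + m + 1 = n - d + 1$ to $n + 2$ are therefore calm on $\cR$.
In particular, $n + 1$ is active.
Writing $L = L_{n+1}$, \eqref{eq:threshold} shows that on $\cR$,
\begin{align}\label{eq:shape}
    \I\{u \leq \alpha - L - 2\eta\} \leq C^{S^n}(u) \leq \I\{u \leq \alpha - L + 2\eta\}.
\end{align}

\emph{Step 4: conclusion.}
By \eqref{eq:telescope}, the variable $C_{n+1}(S_{n+1}) - \alpha - (\Phi_{n+2} - \Phi_{n+1})$ vanishes on $\cR$, and it is always $O(m)$.
By stationarity, $\E[\Phi_{n+2}] = \E[\Phi_{n+1}]$.
Lemma \ref{lem:regular} now shows that $\alpha - \E[C^{S^n}(S_{n+1})]$ and the probability of a pause are negligible.

By \eqref{eq:shape}, $\int C^{S^n} dF - \alpha$ is within $2\eta = o(n^{-1/2})$ of $-L$ on $\cR$, and both are bounded everywhere.
Moreover,
\begin{align*}
    n \E[L^2] = \sum_{|k| < \ell} \mathrm{Cov}(\xi_0, \xi_k)\; n \sum_{j=1}^{\ell - |k|} w_j w_{j + |k|}.
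\end{align*}
The last factor is bounded by $n \sum_j w_j^2$, and tends to 4 for every fixed $k$.
As $|\mathrm{Cov}(\xi_0, \xi_k)| \leq \beta(|k|)$ for $k \neq 0$, dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:price}}
We first decompose the excess size.
For i.i.d.\ scores with distribution function $F$, and with $u = 1 - F(s)$, let
\begin{align*}
    A = \int C^{S^n}(s)\, dF(s) - \alpha, \qquad
    \Delta = \int \big| C^{S^n}(s) - \I\{u \leq \alpha\} \big|\, |h(u) - h(\alpha)|\, dF(s).
\end{align*}
Here, $\alpha + \E[A]$ is the probability of an error.
As $h$ is non-increasing, $\I\{u \leq \alpha\} - C^{S^n}(s)$ and $h(u) - h(\alpha)$ never have opposite signs, and so
\begin{align}\label{eq:decomposition}
    R(C, F) = -h(\alpha) \E[A] + \E[\Delta].
\end{align}
Note that $h(\alpha) > 0$ and $0 \leq \Delta \leq 1 + h(\alpha)$.
Define $B(x) = \int_\alpha^{\alpha + x} (h(\alpha) - h(u))\, du$.
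This function is bounded, increases with $|x|$ on either side of zero, and satisfies $B(x) \sim \frac{1}{2} |h'(\alpha)| x^2$ as $x \to 0$.
The set that excludes $\{u \leq \alpha + x\}$ has $\Delta = B(x)$.
By monotonicity of $h$, it has the smallest size among all fuzzy sets with $A = x$, so that in general
\begin{align}\label{eq:bathtub}
    \Delta \geq B(A).
\end{align}

\begin{proof}[Proof of the upper bounds]
All three prediction sets below are based on ranks, so their excess size does not depend on $F$.

\emph{Exchangeability.}
The smoothed conformal prediction set $C^{S^n}(s) = 1 \wedge (\alpha(n+1) - \#\{i \leq n : S_i \geq s\})_+$ is valid for $\Pexch$, and has $\E[A] = 0$.
It is a mixture of the two sets that exclude $u$ below the order statistics $X_{(k)}$ and $X_{(k+1)}$, where $k = \lfloor \alpha (n+1) \rfloor$.
These Beta variables have second moment $(1 + o(1))\alpha(1-\alpha)/n$ and fourth moment $O(n^{-2})$ around $\alpha$.
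Hence, $n \E[\Delta] \to c$.

\emph{Stationarity, fuzzy.}
We take $C$ from Theorem \ref{thm:construction}(ii), for which $\E[A]$ is negligible.
On $\cR$, we have $L = \tO(n^{-1/2})$, and \eqref{eq:shape} gives
\begin{align*}
    \Delta \leq B(-L_+ - 2\eta) + B(L_- + 2\eta) \leq \left( \tfrac{1}{2} |h'(\alpha)| + o(1) \right) (L^2 + 4\eta |L| + 8\eta^2),
\end{align*}
where $L_+$ and $L_-$ are the positive and negative parts of $L$.
Since $n\E[L^2] \to 4\alpha(1 - \alpha)$ and $n \eta^2 \to 0$, we obtain $\limsup_n n \E[\Delta] \leq 4c$.

\emph{Stationarity, non-fuzzy.}
We take $C'$ from \eqref{eq:rounded}.
Suppose $t$ is active and $t + 1$ is calm.
With the enlarged debt, \eqref{eq:telescope} becomes $\Phi_{t+1} - \Phi_t = C_t(S_t) - \alpha + \rho_t$.
The quantity $\Phi_t + \alpha(t - M_t)$ therefore increases by $C_t(S_t) + \rho_t - \alpha(M_{t+1} - M_t)$, which is $C_t(S_t)$ plus an integer.
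So, $f_{t+1} = \fr(C_t(S_t) + f_t)$ and $C_t'(S_t) = C_t(S_t) + f_t - f_{t+1}$.
This gives
\begin{align}\label{eq:telescope2}
    C_t'(S_t) - \alpha + \rho_t = (\Phi_{t+1} - f_{t+1}) - (\Phi_t - f_t).
\end{align}
As $\rho_t \geq 0$, the sum of $C_t'(S_t) - \alpha$ over a run of active times is at most $2m + K + 2$.
Validity follows as in Theorem \ref{thm:construction}(i).

Now let the scores be i.i.d.
We have $M_{t+1} \neq M_t$ if and only if the largest of $S_{t-\ell}, \dots, S_t$ is the first or the last.
This has probability $2/(\ell + 1)$, and in either case $M_{t+1} - M_t$ is uniform on $\{1, \dots, \ell\}$.
The average of $\fr(\alpha j)$ over $j \leq \ell$ tends to $\kappa/2$, by periodicity if $\alpha$ is rational and by equidistribution if it is not.
Hence, $n \E[\rho_t] \to \kappa$.

For large $n$ and $\ell < t \leq n + 1$, such a change requires that $S_t$ is a record of $S_\ell, S_{\ell+1}, \dots, S_{n+1}$, or that $S_{t-\ell}$ is a record of $S_\ell, S_{\ell-1}, \dots, S_1$.
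The number $Y$ of records among $N$ continuous i.i.d.\ variables satisfies $\E[2^Y] = \prod_{i \leq N} (1 + 1/i) = N + 1$.
So, except with negligible probability, $\sum_{t=\ell+1}^{n+1} \rho_t \leq 2 \log^2 n = o(K)$.
On the intersection of this event with $\cR$, the conclusions of Step 3 in the proof of Theorem \ref{thm:construction}(ii) still hold.
Taking expectations in \eqref{eq:telescope2} as in Step 4, with $f_t = 0$ at times that are not calm, gives $-n\E[A] \to \kappa$.
Since $C'$ agrees with $C$ wherever $C$ is 0 or 1, it also satisfies \eqref{eq:shape}, and so $\limsup_n n\E[\Delta] \leq 4c$.
The bound follows from \eqref{eq:decomposition}.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $\gamma = 1$ for $\Pexch$ and $\gamma = 4$ for $\Pstat$.
Take valid prediction sets $C = C_n$.
We may restrict to a subsequence along which $n \sup_F R(C, F)$ converges to a finite limit $R^*$.

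\emph{Step 1: a least favorable distribution.}
Let $\nu = \alpha(1 - \alpha)$, and let $G$ have the asymmetric Laplace density
\begin{align*}
    g(s) = \nu \exp\{-(1 - \alpha) s_+ - \alpha s_-\}.
\end{align*}
Its upper $\alpha$-quantile is 0, and both $g(0)$ and its Fisher information for location are equal to $\nu$.
Fix $\tau > 0$, and define the shift $\theta_j = \theta_0 - \varepsilon j$ at lag $j$.
Here, $\theta_0 = \gamma \tau n^{-1/2}$, and $\varepsilon = 0$ if $\gamma = 1$, and $\varepsilon = 6 \tau n^{-3/2}$ if $\gamma = 4$.
As $\int_0^1 (4 - 6x)^2\, dx = 4$, we have $\sum_{j=1}^n \theta_j^2 \to \gamma \tau^2$ in both cases.

From now on, the $S_t$ are i.i.d.\ from $G$.
The likelihood ratio of the shifted past is
\begin{align*}
    \Lambda = \prod_{j=1}^n \frac{g(S_{n+1-j} - \theta_j)}{g(S_{n+1-j})}.
\end{align*}
The variable $Y_\theta = g(S_1 - \theta)/g(S_1) - 1$ has mean zero and satisfies $|Y_\theta| \leq e^{|\theta|} - 1$.
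By bounded convergence, $\E[Y_\theta^2] \sim \nu \theta^2$ as $\theta \to 0$, and $\E[(1 + Y_\theta)^4] = 1 + O(\theta^2)$.
Therefore,
\begin{align}\label{eq:chi}
    \E[(\Lambda - 1)^2] \to e^{\gamma \nu \tau^2} - 1, \qquad \E[\Lambda^4] = O(1).
\end{align}

\emph{Step 2: averaging along a trend.}
As in the Hunt--Stein argument, we average over translations.
With $N = n^2$, let
\begin{align*}
    \overline{C}(s_1, \dots, s_{n+1}) = \frac{1}{N} \sum_{t=1}^N C(s_1 + \varepsilon t, \dots, s_{n+1} + \varepsilon t).
\end{align*}
Let $A$ and $\Delta$ refer to $\overline{C}$ and $G$.
Now, $R(\overline{C}, G)$ is an average of $R(C, F)$ over translates $F$ of $G$, so that $n R(\overline{C}, G) \leq R^* + o(1)$.
Validity of $C$ at these translates gives $\E[A] \leq 0$.
By \eqref{eq:decomposition},
\begin{align}\label{eq:small}
    \E[A] = O(1/n), \qquad \E[\Delta] = O(1/n).
\end{align}

We claim that
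\begin{align}\label{eq:trend}
    \E[\overline{C}(S_1 + \theta_n, \dots, S_n + \theta_1, S_{n+1} + \theta_0)] \leq \alpha + 1/n.
\end{align}
For $\gamma = 1$, the arguments are i.i.d.\ and $\overline{C} = C$, so this is validity.
For $\gamma = 4$, we apply Theorem \ref{thm:characterization}(iii) to $C/\alpha$ and the sequence $S_t + \theta_0 + \varepsilon t$, $t = 1 - n, \dots, N$.
Its $N$ windows have total exclusion at most $\alpha(N + n)$.
The window that ends at $t$ has the law of the tuple in \eqref{eq:trend}, translated by $\varepsilon t$.
Taking expectations and dividing by $N$ proves the claim.

\emph{Step 3: the prediction set must respond to the trend.}
Let $\Gamma = \int |\overline{C}^{S^n}(s) - \I\{s \geq 0\}|\, dG(s) \leq 1$.
For small $\delta > 0$, we have $\Gamma \leq 2\delta + \Delta / \inf_{|u - \alpha| > \delta} |h(u) - h(\alpha)|$, where the infimum is positive.
By \eqref{eq:small}, $\E[\Gamma] \to 0$, and so $\E[\Lambda \Gamma] \to 0$ by \eqref{eq:chi}.
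Comparing $\overline{C}^{S^n}$ with $\I\{s \geq 0\}$ shows that
\begin{align*}
    \int \overline{C}^{S^n}(s)\, g(s - \theta_0)\, ds \geq \alpha + A + \int_{-\theta_0}^0 g(s)\, ds - (e^{\theta_0} - 1) \Gamma.
\end{align*}
If we multiply by $\Lambda$ and take expectations, the left-hand side becomes that of \eqref{eq:trend}.
Hence, $\E[\Lambda A] \leq -\nu \theta_0 + o(n^{-1/2})$.
By \eqref{eq:small},
\begin{align}\label{eq:response}
    \sqrt{n}\, \E[(1 - \Lambda) A] \geq \gamma \nu \tau - o(1).
\end{align}

\emph{Step 4: a response requires variance.}
We finish with the argument of \citet{chapman1951}.
Fix a small $\delta > 0$, and let $A_\delta = A\, \I\{|A| \leq \delta\}$.
By \eqref{eq:bathtub} and \eqref{eq:small}, $\Pr(|A| > \delta) = O(1/n)$.
H\"older's inequality and \eqref{eq:chi} then give $\E[|(1 - \Lambda)(A - A_\delta)|] = O(n^{-3/4})$, so that \eqref{eq:response} also holds for $A_\delta$.
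By the Cauchy--Schwarz inequality, \eqref{eq:chi} and \eqref{eq:bathtub},
\begin{align}\label{eq:variance}
    \liminf_n n \E[\Delta] \geq \inf_{0 < |x| \leq \delta} \frac{B(x)}{x^2} \cdot \frac{(\gamma \nu \tau)^2}{e^{\gamma \nu \tau^2} - 1}.
\end{align}
By \eqref{eq:decomposition}, $R^*$ is at least the right-hand side.
As $\delta, \tau \to 0$, this tends to $\frac{1}{2} |h'(\alpha)| \gamma \nu = \gamma c$, which proves the first two lower bounds.

\emph{Step 5: non-fuzzy prediction sets.}
Suppose that $C$ is non-fuzzy and valid for $\Pstat$.
Draw $k > n$ i.i.d.\ scores from any $F$, and repeat them periodically.
Every window of length $n + 1$ is then i.i.d., and by Theorem \ref{thm:characterization}(ii) there are at most $\lfloor \alpha k \rfloor$ errors per period.
The error probability of $C$ under any i.i.d.\ law is therefore at most $\alpha - \fr(\alpha k)/k$, so that $-\E[A] \geq \fr(\alpha k)/k$.
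For every $\kappa' < \kappa$, the integers $k$ with $\fr(\alpha k) \geq \kappa'$ occur with bounded gaps.
Hence, $\liminf_n (-n \E[A]) \geq \kappa$.
Combining this with \eqref{eq:decomposition} and \eqref{eq:variance} gives $R^* \geq 4c + \kappa h(\alpha)$.
\end{proof}

\subsection{Proof of Proposition \ref{prp:known}}
\begin{proof}
The proof of Theorem \ref{thm:construction}(i) does not use the form of $p_t$ or of the weights, so $C$ is valid.
For i.i.d.\ scores from $F$, we now have $p_t(u) = u$, $a_t = \alpha - L_t$ and $V_t = V_t^\circ$, where $W_j$, $L_t$ and $V_t^\circ$ are defined from $w_j = 1/\ell$.
So, \eqref{eq:threshold} and the second part of \eqref{eq:linear} hold without error terms.
Steps 2 to 4 in the proof of Theorem \ref{thm:construction}(ii) go through, where the third term in Step 2 is absent and $n\E[L^2] \to \alpha(1 - \alpha)$.
As in the proof of the upper bounds, $\E[A]$ is negligible and $\limsup_n n\E[\Delta] \leq c$.
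Conversely, $|A + L| \leq 2\eta$ on $\cR$, so that \eqref{eq:bathtub} gives $\liminf_n n\E[\Delta] \geq c$.
The result follows from \eqref{eq:decomposition}.
\end{proof}

\end{document}
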